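\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\str}[1]{\mathscr{#1}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\op}{\mathsf{f}}
\newcommand{\cont}{2^{\aleph_0}}

\title{On the superstability of $(\Z,+,0,R)$ for regular $R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
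\maketitle

\begin{abstract}
Q.~Lambotte and F.~Point proved that $(\Z,+,0,R)$ is superstable of Lascar rank $\omega$ when $R$ is enumerated by a regular sequence. We give a short proof by linear algebra. In an elementary extension, the orbits of the successor function of $R$ span independent $\Q$-vector spaces. This provides enough automorphisms to count types and to compute the rank. Only textbook facts of stability theory are used.
\end{abstract}

\section*{Introduction}

For an infinite set $R\subset\N$, let $\str{Z}_R=(\Z,+,0,R)$. D.~Palac\'in and R.~Sklinos \cite{PS} and, independently, B.~Poizat \cite[Th\'eor\`eme 25]{Poi} showed that $\str{Z}_R$ is superstable of Lascar rank $\omega$ when $R$ consists of the powers of an integer $q>1$. Q.~Lambotte and F.~Point \cite[Theorem A]{LP} extended this to the \emph{regular} sequences of Definition~\ref{def-regular} below. The purpose of this note is to give a simpler proof of their theorem.

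\begin{theoremi}[Theorem \ref{thm-main}]
If a regular sequence enumerates $R$, then $\Th(\str{Z}_R)$ is superstable and has Lascar rank $\omega$.
\end{theoremi}

The earlier proofs known to us begin with a description of the definable sets. There are two in \cite{LP}, and both rest on an analysis of the non-degenerate solutions of linear equations in $R$ and on a sparsity property of sumsets, obtained from Brown's Lemma. The first proof then applies a theorem of E.~Casanovas and M.~Ziegler \cite{CZ}, and the second eliminates quantifiers in a larger language. G.~Conant \cite{Con} used \cite{CZ} to treat the overlapping class of geometrically sparse sets. G.~Conant and M.~C.~Laskowski \cite{CL} later removed the need for sumsets by a general theorem on weakly minimal structures. Their results include Theorem~A, by way of \cite{CZ} and the theory of mutually algebraic structures. For the lower bound on the rank, \cite{LP} and \cite{Con} invoke \cite[Theorem 1]{PS}, which comes from geometric stability theory.

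Our proof uses none of these results, and not even quantifier elimination for $(\Z,+,0)$. We work in a monster model of the \emph{ordered} group with the predicate $R$. In Section~\ref{sec-orbits}, a comparison of sizes shows that the orbits of the successor function of $R$ are linearly independent. We then forget the order. In Section~\ref{sec-types}, we write down two kinds of automorphisms: one fixes the predicate pointwise, and the other exchanges two orbits or shifts one. Superstability and both bounds on the rank follow in Section~\ref{sec-main}.

Several ideas come from earlier work. Lemma~\ref{lem-op} is a form of A.~L.~Sem\"enov's sparseness \cite{Sem}, which is verified for regular sequences in \cite{LP}. Orbits and their independence appear in \cite[Section 2.1]{LP}, where they are studied through non-degenerate solutions. Comparing the sizes of orbits is familiar from work on Presburger arithmetic; see \cite{Poi2} and \cite[Section 3.1]{Oku}. That arbitrary congruence conditions on $R$ do no harm was observed in \cite{Con}. The case distinction in our upper bound on the rank follows \cite{PS}, where $n$-fold sums are also suggested for the lower bound. For sets of powers, a back-and-forth proof of superstability is given in \cite{HRW}; we have not compared our argument with that of \cite{Poi}. What this note contributes is the passage from independence of orbits directly to automorphisms, with no description of definable sets.

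\subsection*{Notation and conventions}

Given $R$, we fix a monster model $(G,+,0,<,R^*)\succ(\Z,+,0,<,R)$ and let $\str{G}=(G,+,0,R^*)$. Types, algebraic closure, forking and the Lascar rank $U$ always refer to $\str{G}$, which is a monster model of $\Th(\str{Z}_R)$. Sets of parameters are small. The Lascar rank of a theory is the supremum of the ranks of its $1$-types. For a superstable group, this is the rank of any generic type \cite{BL}.

We view $G$ inside the ordered vector space $V=G\otimes\Q$, and all linear algebra is over $\Q$. The successor function of $(R^*,<)$ is denoted by $S$. It is definable in the ordered structure.

\section{Regular expansions of the integers}

\begin{definition}[\cite{LP}]\label{def-regular}
A strictly increasing sequence $(r_n)$ in $\N$ is \emph{regular} if
\begin{enumerate}
\item $r_{n+1}/r_n$ has a limit $\theta$, with $1<\theta\le\infty$;
\item if $\theta$ is an algebraic number, with minimal polynomial $\sum_i p_iX^i$ over $\Q$, then $\sum_i p_ir_{n+i}=0$ for all $n$.
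\end{enumerate}
\end{definition}

Powers of an integer $q>1$, factorials, Fibonacci numbers and the numbers $\lfloor\pi^n\rfloor$ all give examples. From now on, $R$ is enumerated by a regular sequence $(r_n)$.

\begin{theorem}\label{thm-main}
$\Th(\str{Z}_R)$ is superstable and has Lascar rank $\omega$.
\end{theorem}

Besides the basic properties of forking, we need the following standard facts; see \cite{Las} or \cite[Chapter 1]{Pil}.

\begin{fact}\label{fact}
Let $T$ be a countable complete theory.
\begin{enumerate}
\item If $T$ is $\lambda$-stable for all $\lambda\ge\cont$, then $T$ is superstable.
\item (Lascar's inequalities.) If $T$ is stable, $a\in\acl(Bc_1\ldots c_n)$ and $U(c_i/B)\le1$ for all $i$, then $U(a/B)\le n$.
\item If $T$ is stable, $p\in S_1(A)$ and $U(p)\ge\alpha+1$, then over some $B\supset A$ the type $p$ has more than $\cont$ extensions of rank at least $\alpha$.
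\end{enumerate}
\end{fact}

We recall why (3) holds. Some extension $q$ of $p$ of rank at least $\alpha$ contains a formula $\varphi(x,\bar b)$ that divides over $A$. Take $(\cont)^+$ conjugates of $q$ over $A$ whose corresponding formulas $\varphi(x,\bar b_i)$ are $k$-inconsistent, and extend them without forking to a common set $B$. The resulting types have rank at least $\alpha$, and each occurs fewer than $k$ times.

\subsection{Operators and orbits}\label{sec-orbits}

An \emph{operator} is a map $\op:R^*\to V$ of the form $\op(x)=\sum_{i=0}^d q_iS^i(x)$ with $q_i\in\Q$.

\begin{lemma}\label{lem-op}
Let $\op$ be an operator. Either $\op$ vanishes on $R^*$, or there is a rational $\epsilon>0$ such that $|\op(a)|\ge\epsilon a$ for all $a\in R^*\setminus R$.
\end{lemma}

\begin{proof}
By elementarity, it suffices to show that either $\op(r_n)=0$ for all $n$, or $|\op(r_n)|/r_n$ is eventually bounded away from $0$. We may assume $q_d\ne0$. If $\theta=\infty$, then $\op(r_n)/r_{n+d}\to q_d$ and the second alternative holds. Otherwise $\op(r_n)/r_n\to Q(\theta)$, where $Q=\sum_iq_iX^i$, so we are done unless $Q(\theta)=0$. In that case $Q$ is a multiple of the minimal polynomial $\sum_ip_iX^i$ of $\theta$. Hence $\op(r_n)$ is a linear combination of the numbers $\sum_ip_ir_{n+j+i}$, $j\ge0$, all of which are $0$.
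\end{proof}

Two elements of $R^*$ lie in the same \emph{orbit} if one is obtained from the other by applying $S$ finitely many times. Orbits are convex in $R^*$, and so are linearly ordered. The least orbit is $R$, and every other one has the form $\{S^i(a)\mid i\in\Z\}$. Let $V_O$ be the span of the orbit $O$.

\begin{proposition}\label{prop-direct}
The sum of the spaces $V_O$ is direct.
\end{proposition}

\begin{proof}
Suppose that $x_1+\cdots+x_k=0$, where $k\ge2$, $O_1<\cdots<O_k$ and $0\ne x_j\in V_{O_j}$. Then $O_k\ne R$, and $x_k=\op(a)$ for some operator $\op$ and some $a\in O_k$. By Lemma~\ref{lem-op}, $|x_k|\ge\epsilon a$ for some rational $\epsilon>0$.

Since $(r_n)$ is strictly increasing and $\theta>1$, there is $\rho>1$ with $r_{n+1}\ge\rho r_n$ for all $n$. So for each $m\in\N$ there is $i\in\N$ such that $mb\le S^i(b)$ for all $b\in R$, and hence for all $b\in R^*$. Thus any $b$ in an orbit below $O_k$ satisfies $0\le mb<a$ for all $m\in\N$. As $x_1+\cdots+x_{k-1}$ is a rational linear combination of such elements, its absolute value is less than $\epsilon a$, a contradiction.
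\end{proof}

\subsection{Automorphisms and types}\label{sec-types}

Let $D=\bigcap_{m\ge1}mG$. This is a subspace of $V$: if $x\in D$ and $n\ge 1$, then $x\in nmG$, and so $x/n\in mG$, for all $m\ge1$. Moreover $|G/D|\le\cont$, because $G/D$ embeds in the product of the finite groups $G/mG$.

\begin{lemma}\label{lem-aut}
Let $\sigma$ be a linear bijection of $V$ such that $\sigma(R^*)=R^*$ and $\sigma(v)-v\in D$ for all $v\in V$. Then $\sigma$ restricts to an automorphism of $\str{G}$.
\end{lemma}

\begin{proof}
Since $D\subset G$, we have $\sigma(v)\in G$ if and only if $v\in G$.
\end{proof}

For a set of parameters $B$, let $W_B$ be the span of $B\cup R^*$.

\begin{proposition}\label{prop-types}
Let $B\subset G$ be a set of parameters.
\begin{enumerate}
\item The elements of $G\setminus W_B$ realize at most $\cont$ types over $B$.
\item There is $X\subset R^*$ with $|X|\le|B|+\aleph_0$ such that the elements of $R^*\setminus X$ realize at most $\cont$ types over $B$.
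\end{enumerate}
\end{proposition}

\begin{proof}
(1) We show that the coset $a+D$ determines $\tp(a/B)$. Let $a,b\in G\setminus W_B$ with $b-a\in D$. Both are non-zero in $V/W_B$, so there is a linear form $\ell$ on $V$ that vanishes on $W_B$ and has $\ell(a)=1$ and $\ell(b)\ne0$. Put
\[\sigma(v)=v+\ell(v)(b-a).\]
This linear map has inverse $v\mapsto v-\frac{\ell(v)}{\ell(b)}(b-a)$. It fixes $B\cup R^*$ pointwise and sends $a$ to $b$. By Lemma~\ref{lem-aut}, $\tp(a/B)=\tp(b/B)$.

(2) By Proposition~\ref{prop-direct}, we can write $V=E\oplus\bigoplus_OV_O$ for some subspace $E$. Let $X$ be the union of $R$ and of the orbits $O$ such that some element of $B$ has a non-zero component in $V_O$. Then $|X|\le|B|+\aleph_0$. We show that, for $a\in R^*\setminus X$, the sequence $(S^i(a)+D)_{i\in\Z}$ determines $\tp(a/B)$. This suffices, as there are at most $\cont$ such sequences.

Let $a,b\in R^*\setminus X$ have the same sequence, and let $O,O'$ be their orbits. By Lemma~\ref{lem-op}, an operator vanishes either at every point of $R^*\setminus R$ or at none. So $(S^i(a))_{i\in\Z}$ and $(S^i(b))_{i\in\Z}$ satisfy the same linear relations, and $S^i(a)\mapsto S^i(b)$ extends to an isomorphism $\tau:V_O\to V_{O'}$. Let $\sigma$ be the linear bijection of $V$ that acts as $\tau$ on $V_O$, as $\tau^{-1}$ on $V_{O'}$ if $O'\ne O$, and as the identity on all other summands. It permutes $R^*$, fixes $B$ pointwise and sends $a$ to $b$. Finally, $\sigma(v)-v\in D$ holds for $v\in E\cup R^*$, and hence for all $v\in V$. By Lemma~\ref{lem-aut}, $\tp(a/B)=\tp(b/B)$.
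\end{proof}

\subsection{Main theorem}\label{sec-main}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Observe first that each $a\in G\cap W_B$ is the unique solution of an equation
\begin{equation}\label{eq}
mx=b+m_1c_1+\cdots+m_nc_n,
\end{equation}
where $m\ge1$ and the $m_i$ are integers, $b$ is in the group generated by $B$, and $\bar c\in(R^*)^n$.

\medskip\noindent\emph{Superstability.}
Let $\lambda\ge\cont$. By Proposition~\ref{prop-types}(2), the elements of $R^*$ realize at most $\lambda$ types over any set of size at most $\lambda$. Adding one coordinate at a time to the parameters, we see that the same holds for finite tuples from $R^*$. Now let $|B|\le\lambda$. The type over $B$ of the solution of \eqref{eq} is determined by $m$, $\bar m$, $b$ and $\tp(\bar c/B)$. So the elements of $G\cap W_B$ realize at most $\lambda$ types over $B$. With Proposition~\ref{prop-types}(1), this gives $|S_1(B)|\le\lambda$, and Fact~\ref{fact}(1) applies.

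\medskip\noindent\emph{The rank is at most $\omega$.}
A non-algebraic type over $B$ has a realization outside any small set. So, by Proposition~\ref{prop-types}(2), over any $B$ at most $\cont$ types of rank at least $1$ contain the formula $R(x)$. By Fact~\ref{fact}(3) with $\alpha=1$, every element of $R^*$ has rank at most $1$ over every set. By \eqref{eq} and Fact~\ref{fact}(2), $U(a/B)$ is then finite for all $a\in G\cap W_B$. Hence, by Proposition~\ref{prop-types}(1), over any $B$ there are at most $\cont$ $1$-types of infinite rank. By Fact~\ref{fact}(3) with $\alpha=\omega$, no $1$-type has rank greater than $\omega$.

\medskip\noindent\emph{The rank is at least $\omega$.}
Let $n\ge1$. Orbits are countable and $R^*$ is not small, so we can choose $a_1,\ldots,a_n\in R^*\setminus R$ in distinct orbits, with $a_i\notin\acl(a_1\ldots a_{i-1})$ for all $i$. Let $s=a_1+\cdots+a_n$, and suppose that also $s=b_1+\cdots+b_n$ with $b_j\in R^*$. Compare components in the direct sum of Proposition~\ref{prop-direct}. The orbit of each $a_i$ must contain some $b_j$. It therefore contains exactly one of them, and that one equals $a_i$. So $\bar b$ is a permutation of $\bar a$, which shows that $a_i\in\acl(s)$ for all $i$.

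It follows that $s$ and $a_i$ are dependent over $a_1\ldots a_{i-1}$. Thus each step of the chain
\[\tp(s)\subset\tp(s/a_1)\subset\cdots\subset\tp(s/a_1\ldots a_n)\]
is a forking extension, and $U(s/\emptyset)\ge n$. Since $n$ was arbitrary, the proof is complete.
\end{proof}

We close with two remarks on the scope of the argument.

\begin{remark}
The automorphisms in Proposition~\ref{prop-types} commute with $S$ on $R^*$. So the same proof shows that the expansion of $\str{Z}_R$ by the graph of $S$ is superstable of Lascar rank $\omega$. This recovers the superstability of the theory $T_R$ of \cite[Section 2]{LP}, which is the theory of a definitional expansion of that structure. The quantifier elimination, decidability and NIP results of \cite{LP} are not reproved here.
\end{remark}

\begin{remark}
Condition (2) of Definition~\ref{def-regular} enters only through Lemma~\ref{lem-op}. The sequence $r_n=2^n+n$, discussed in \cite{Con,LP}, shows what goes wrong without it. Here $2r_n-r_{n+1}=n-1$. So every $b\in R^*\setminus R$ equals $2a-S(a)$ for some $a$ in a higher orbit, and the sum of the spaces $V_O$ is not direct.
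\end{remark}

\begin{thebibliography}{99}

\bibitem{BL} Ch.~Berline and D.~Lascar. Superstable groups. \emph{Ann. Pure Appl. Logic} 30 (1986), 1--43.

\bibitem{CZ} E.~Casanovas and M.~Ziegler. Stable theories with a new predicate. \emph{J. Symbolic Logic} 66 (2001), 1127--1140.

\bibitem{Con} G.~Conant. Stability and sparsity in sets of natural numbers. \emph{Israel J. Math.} 230 (2019), 471--508. arXiv:1701.01387.

\bibitem{CL} G.~Conant and M.~C.~Laskowski. Weakly minimal groups with a new predicate. \emph{J. Math. Log.} 20 (2020). arXiv:1809.04940.

\bibitem{HRW} P.~Hieronymi, M.~Reitmeir and X.~Wang. Axiomatizations of Presburger arithmetic with predicates for powers. arXiv:2602.19602, 2026.

\bibitem{LP} Q.~Lambotte and F.~Point. On expansions of $(\Z,+,0)$. \emph{Ann. Pure Appl. Logic} 171 (2020). arXiv:1702.04795.

\bibitem{Las} D.~Lascar. Ranks and definability in superstable theories. \emph{Israel J. Math.} 23 (1976), 53--87.

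\bibitem{Oku} K.~Okura. Distal expansions of the integers and the $p$-adic fields. arXiv:2603.19786, 2026.

\bibitem{PS} D.~Palac\'in and R.~Sklinos. On superstable expansions of free abelian groups. \emph{Notre Dame J. Form. Log.} 59 (2018), 157--169. arXiv:1405.0568.

\bibitem{Pil} A.~Pillay. \emph{Geometric Stability Theory}. Oxford University Press, 1996.

\bibitem{Poi2} F.~Point. On decidable extensions of Presburger arithmetic: from A.~Bertrand numeration systems to Pisot numbers. \emph{J. Symbolic Logic} 65 (2000), 1347--1374.

\bibitem{Poi} B.~Poizat. Superg\'en\'erix. \emph{J. Algebra} 404 (2014), 240--270.

\bibitem{Sem} A.~L.~Sem\"enov. On certain extensions of the arithmetic of addition of natural numbers. \emph{Math. USSR Izv.} 15 (1980), 401--418.

\end{thebibliography}
\end{document}
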